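\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Rule}[section]
\newcommand{\opt}{\mathrm{opt}}

\title{Simpler Kernels for Edge Modification Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An edge modification problem asks whether $k$ edge deletions, or $k$ edge additions, suffice to bring a graph into a prescribed class.
  Cao and Ke (2021) gave small kernels for several problems of this kind.
  We prove all their kernel bounds by short and elementary arguments, obtaining
  \begin{itemize}
  \item $2k$ vertices for cluster edge deletion and strong triadic closure,
  \item $2k^2+2k$ vertices for trivially perfect completion, and
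  \item $5k+\lceil\sqrt{2k}\rceil+3$ vertices for edge deletion and completion to split graphs and to pseudo-split graphs.
  \end{itemize}
  The main simplification is in the last item.
  One algorithm serves all four problems: it sorts the vertices by degree, cuts the list once, and makes one replacement.
  Its analysis is a single sum of degrees.
  The bound is smaller than the $5k^{1.5}$ of Cao and Ke, and than the $11k+6\sqrt{2k}+4$ proved for split graphs by Bathie, Bousquet, and Pierron.
\end{abstract}

\section{Introduction}

Let $\mathcal G$ be a graph class.
An instance $(G,k)$ of \emph{$\mathcal G$ edge deletion} asks whether $G$ can be turned into a member of $\mathcal G$ by deleting at most $k$ edges; in \emph{$\mathcal G$ completion}, the edges are added instead.
A \emph{kernel} with $f(k)$ vertices is a polynomial-time algorithm that maps $(G,k)$ to an instance $(G',k')$ with the same answer, such that $k'\le k$ and $G'$ has at most $f(k')$ vertices.

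Cao and Ke~\cite{cao-ke} established the bounds in the second column of Table~\ref{table:results}.
We give simpler proofs of all of them.
The only result we use without proof is the elementary fact that a connected trivially perfect graph has a universal vertex~\cite{wolk}.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{llll}
    \toprule
    problem & Cao and Ke~\cite{cao-ke} & improved to & this paper\\
    \midrule
    cluster edge deletion & $2k$ & & $2k$\\
    strong triadic closure & $2k$ & & $2k$\\
    trivially perfect completion & $2k^2+2k$ & & $2k^2+2k$\\
    split deletion/completion & $5k^{1.5}$ & $11k+6\sqrt{2k}+4$ \cite{bbp} & $5k+\lceil\sqrt{2k}\rceil+3$\\
    pseudo-split deletion/completion & $5k^{1.5}$ & $O(k)$ \cite{bbckp} & $5k+\lceil\sqrt{2k}\rceil+3$\\
    \bottomrule
  \end{tabular}
  \caption{Numbers of vertices in the kernels.}
  \label{table:results}
\end{table}

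Our bounds imply the forms announced in the abstract of~\cite{cao-ke}.
Instances with $k\le 2$ can be solved by exhaustive search in polynomial time, and for $k\ge3$ we have $2k^2+2k\le 3k^2$ and $5k+\lceil\sqrt{2k}\rceil+3\le 7k\le 5k^{1.5}$.
The kernels in the last two rows have $O(k^2)$ edges, which is within the bound of $O(k^{2.5})$ given in~\cite{cao-ke} for the two completion problems.

For cluster edge deletion and strong triadic closure, Gr\"uttemeier and Komusiewicz~\cite{gk} found kernels with $4k$ vertices.
Cao and Ke halved this bound with a rule that goes back to Cao and Chen~\cite{cao-chen}, and justified the rule separately for each problem.
We keep their rule and their way of counting.
We prove safeness for both problems at once, by following a single edge that the solution does not delete.

For trivially perfect completion, the quadratic kernel was found independently by Cao and Ke and by Bathie, Bousquet, and Pierron~\cite{bbp}.
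Its one nontrivial ingredient is that a vertex in no induced $P_4$ or $C_4$ can be discarded.
This is quoted in~\cite{bbp} as a claim of Guo~\cite{guo}, and derived in~\cite{cao-ke} from properties of minimal completions.
We keep the rules, the count, and the plan of the induction in~\cite{cao-ke}, but replace the statements on minimal completions by an exchange of two vertices.
For these first three problems, the gain in simplicity is modest.

Most of~\cite{cao-ke} concerns split and pseudo-split graphs, and here our route is different.
After kernels for split edge deletion with $O(k^4)$ vertices~\cite{guo} and $O(k^2)$ vertices~\cite{ghosh}, Cao and Ke reached $O(k^{1.5})$.
They use a packing of forbidden subgraphs, an annotated version of the problem, six reduction rules, and a lemma of Guo on irrelevant vertices, and they go through all of these again for pseudo-split graphs.
The closest work to ours is the linear kernel of Bathie, Bousquet, and Pierron~\cite{bbp}; the two papers were later merged into~\cite{bbckp}.
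The algorithm of~\cite{bbp} applies five labeling conditions and three further reductions exhaustively.
The core of its analysis bounds the unlabeled vertices on each side of a solution in turn, and for the second side it classifies vertices by their numbers of neighbors across the partition.

We need no labels, no forbidden subgraphs, and no repeated application of rules.
We list the vertices by nonincreasing degree and take the longest prefix that induces a graph with at most $4k$ nonuniversal vertices.
Apart from one easily detected case, this prefix contains the clique that we are looking for (Lemmas~\ref{lem:prefix} and~\ref{lem:prefix-pseudo}).
To our knowledge this observation is new.
The degree order itself is the tool with which Hammer and Simeone~\cite{hammer-simeone} solved split editing.
Our preliminary test is part of a rule of~\cite{cao-ke}, and our final step, which shrinks the rest of the graph while preserving numbers of neighbors, appears in nearly the same form in both~\cite{cao-ke} and~\cite{bbp}.

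\section{Preliminaries}

Graphs are finite, simple, and unweighted.
We write $e(G)$ for the number of edges of $G$, and $N_G(v)$, $N_G[v]$, and $d_G(v)$ for the neighborhood, the closed neighborhood, and the degree of a vertex $v$; a missing subscript refers to $G$.
For $X\subseteq V(G)$, the subgraphs induced by $X$ and by $V(G)\setminus X$ are $G[X]$ and $G-X$.
A vertex is \emph{universal} in a graph if it is adjacent to all the other vertices of that graph.
A clique may be empty, and it is \emph{maximal} if no other clique contains it.
The path and the cycle on $\ell$ vertices are $P_\ell$ and $C_\ell$.

A \emph{solution} for $G$ is a set of edges, of any size, whose deletion or addition achieves the goal of the problem at hand, and $\opt(G)$ is the least size of a solution.
A rule is \emph{safe} if it does not change the answer.
To \emph{answer yes} or \emph{no} means to output a fixed instance of constant size with that answer; as usual, these two instances are exempt from the size bounds.
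We answer no whenever $k$ becomes negative.
Each rule below can plainly be carried out in polynomial time.

\section{Cluster edge deletion and strong triadic closure}

A set $F\subseteq E(G)$ is a solution to \emph{cluster edge deletion} if every component of $G-F$ is complete.
It is a solution to \emph{strong triadic closure} if
\begin{equation}\label{eq:p3}
  F \text{ contains an edge of every induced } P_3 \text{ of } G.
\end{equation}
Solutions to the first problem also satisfy~\eqref{eq:p3}, and everything in this section applies to both problems.
Let $\partial K$ denote the set of edges of $G$ with exactly one end in $K$.

\begin{reduction}[\cite{cao-ke}]\label{rule:cluster}
  If $K=N[v]$ is a clique and $|\partial K|<|K|$, delete $K$ and subtract $|\partial K|$ from $k$.
\end{reduction}
\begin{proof}[Safeness of Rule~\ref{rule:cluster}]
  Adding $\partial K$ to a solution for $G-K$ gives a solution for $G$.
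  Conversely, a solution $F$ for $G$ restricts to one for $G-K$, so it suffices to find $|\partial K|$ edges of $F$ that have an end in $K$.
  This is immediate if $\partial K\subseteq F$.
  Otherwise, fix $yz\in\partial K\setminus F$ with $y\in K$.
  As $z$ is not adjacent to $v$, we have $y\ne v$.
  For each $u\in K\setminus\{v\}$, one of the following holds:
  \begin{itemize}
  \item $uz\in F$;
  \item $uz\in E(G)\setminus F$, and then $uv\in F$ by~\eqref{eq:p3} for the path $vuz$;
  \item $uz\notin E(G)$, and then $u\neq y$ and $uy\in F$ by~\eqref{eq:p3} for the path $uyz$.
  \end{itemize}
  Different vertices $u$ yield different edges of $F$, and there are $|K|-1\ge|\partial K|$ of them.
\end{proof}

\begin{theorem}
  Cluster edge deletion and strong triadic closure have kernels with $2k$ vertices.
\end{theorem}
\begin{proof}
  Apply Rule~\ref{rule:cluster} as long as possible, and let $F$ be a solution for the resulting graph $G$.
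  We claim that the vertex set $K$ of each component of $G-F$ contains at least $|K|$ ends of edges of $F$, counted with multiplicity.
  This is clear unless some $v\in K$ meets no edge of $F$.
  In that case~\eqref{eq:p3} shows that $N[v]$ is a clique and $\partial N[v]\subseteq F$.
  Hence $K=N[v]$, and $|\partial K|\ge|K|$ because the rule does not apply.
  Summing over the components gives $|V(G)|\le2|F|$, so we may answer no if $|V(G)|>2k$.
\end{proof}

\section{Trivially perfect completion}

An \emph{obstruction} is an induced $P_4$ or $C_4$, and a graph is \emph{trivially perfect} if it has no obstruction.
Every nonempty connected trivially perfect graph has a universal vertex~\cite{wolk}.
Obstructions are connected and have no universal vertex, so the class is closed under disjoint unions and under adding a universal vertex, as well as under taking induced subgraphs.
Thus $\opt$ is additive over components, and for every vertex $u$,
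\begin{equation}\label{eq:universal}
  \opt(G-u)\le\opt(G)\le \bar d(u)+\opt(G-u), \qquad\text{where } \bar d(u)=|V(G)\setminus N[u]|.
\end{equation}

\begin{lemma}\label{lem:irrelevant}
  If no obstruction of $G$ contains $v$, then $\opt(G)=\opt(G-v)$.
\end{lemma}
\begin{proof}
  We use induction on $|V(G)|$.
  By additivity and~\eqref{eq:universal}, we may assume that $G$ is connected and $v$ is not universal.
  Every $u\notin N[v]$ has a common neighbor $w$ with $v$, since otherwise a shortest path from $v$ to $u$ begins with an induced $P_4$.
  Moreover $N[u]\subseteq N[w]$, since a vertex $x\in N[u]\setminus N[w]$ would give the obstruction $vwux$.
  Also, $G-v$ is connected: for such $u$ and $w$, a neighbor $x$ of $v$ in another component of $G-v$ would give the obstruction $xvwu$.

  Let $H$ be a trivially perfect graph obtained by adding $\opt(G-v)$ edges to $G-v$, and let $u$ be universal in $H$.
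  We may assume that $u\in N(v)$.
  If not, take $w$ as above and exchange the names of $u$ and $w$ in $H$, so that the neighbor $w$ of $v$ becomes universal.
  The new graph still contains $G-v$.
  Indeed, only an edge $ux$ with $x\ne w$ could be lost, and it is not, because $wx$ is an edge of $G-v$ and hence of $H$.

  Since $u$ is adjacent to $v$, the graph $H$ has $\bar d(u)$ added edges at $u$, and it has at least $\opt(G-\{u,v\})$ others.
  By~\eqref{eq:universal} and the induction hypothesis for $G-u$,
  \[
    \opt(G)\le\bar d(u)+\opt(G-u)=\bar d(u)+\opt(G-\{u,v\})\le\opt(G-v)\le\opt(G).\qedhere
  \]
\end{proof}

The remainder of this section follows~\cite{bbp,cao-ke}.
Lemma~\ref{lem:irrelevant} shows that the next rule is safe.

\begin{reduction}\label{rule:irrelevant}
  Delete a vertex that lies in no obstruction.
\end{reduction}

The \emph{diagonals} of an obstruction $v_1v_2v_3v_4$ are the nonedges $v_1v_3$ and $v_2v_4$.
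Every solution contains one of them, as otherwise the four vertices still induce a $P_4$ or $C_4$.

\begin{reduction}\label{rule:diagonal}
  If a nonedge is a diagonal of more than $k$ obstructions, add it to $G$ and subtract one from $k$.
\end{reduction}
\begin{proof}[Safeness of Rule~\ref{rule:diagonal}]
  An obstruction is determined by its two diagonals, so the other diagonals of these obstructions are distinct.
  A solution that avoids the given nonedge contains them all, and thus has more than $k$ edges.
\end{proof}

\begin{theorem}
  Trivially perfect completion has a kernel with $2k^2+2k$ vertices.
\end{theorem}
\begin{proof}
  Apply Rules~\ref{rule:irrelevant} and~\ref{rule:diagonal} as long as possible, and suppose that the resulting instance $(G,k)$ has a solution $F$ with $|F|\le k$.
  Every vertex lies in an obstruction, which has a diagonal in $F$.
  Each member of $F$ is a diagonal of at most $k$ obstructions, and these cover at most $2k+2$ vertices.
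  We may therefore answer no if $|V(G)|>k(2k+2)$.
\end{proof}

\section{Split edge deletion and split completion}\label{sec:split}

A graph is \emph{split} if it has a clique whose removal leaves no edges.
The class is closed under complementation, so a kernel for the deletion problem gives one for the completion problem by complementing the input and the output.
Let $(G,k)$ be an instance of the deletion problem, with $G$ nonempty.
Call a clique $C$ of $G$ \emph{good} if $e(G-C)\le k$.
The answer is yes exactly when there is a good clique, and in that case there is a good maximal clique.

\begin{reduction}\label{rule:test}
  If $N[v]$ is a good clique for some vertex $v$, answer yes.
\end{reduction}

This rule is clearly safe, and from now on we assume that it does not apply.
List the vertices by nonincreasing degree in $G$, breaking ties arbitrarily.
\begin{center}
  \emph{Let $D$ be the longest prefix of this list such that $G[D]$ has at most $4k$ nonuniversal vertices.}
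\end{center}

\begin{lemma}\label{lem:prefix}
  Every good maximal clique $C$ is contained in $D$.
\end{lemma}
\begin{proof}
  Let $P$ be the shortest prefix containing $C$.
  No $v\in C$ has $N[v]=C$, because Rule~\ref{rule:test} does not apply.
  So all vertices of $C$, and hence all vertices of $P$, have degree at least $|C|$.
  If $x\in P\setminus C$ has $z(x)$ nonneighbors in $C$, then
  \begin{equation}\label{eq:degree}
    d_G(x)=|C|-z(x)+d_{G-C}(x).
  \end{equation}
  Thus $z(x)\le d_{G-C}(x)$, while $z(x)\ge1$ because $C$ is maximal.
  A nonuniversal vertex of $G[P]$ is either a vertex of $P\setminus C$ or a nonneighbor in $C$ of such a vertex.
  Their number is therefore at most
  \[
    \sum_{x\in P\setminus C}\bigl(1+z(x)\bigr)\le 2\sum_{x\in P\setminus C}d_{G-C}(x)\le 4e(G-C)\le 4k,
  \]
  and so $P\subseteq D$.
\end{proof}

Let $U$ be the set of universal vertices of $G[D]$, and put $X=D\setminus U$ and $R=V(G)\setminus D$.
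By the lemma, a good maximal clique avoids $R$, and by maximality it then contains $U$.
Only the at most $4k$ vertices of $X$ are in doubt, so we keep them and replace $U$ and $R$ by small sets.

\begin{reduction}\label{rule:replace}
  If $e(G[R])>k$, answer no.
  Otherwise output $(G',k)$, where $G'$ is obtained from $G[X]$ by adding the following two sets, with no edges between them:
  \begin{enumerate}[i)]
  \item a clique $U'$ of $\lceil\sqrt{2k}\rceil+2$ vertices, each adjacent to all of $X$;
  \item a set $R'$ of $k+1$ vertices spanning exactly $e(G[R])$ edges (say, those of a path), in which each $x\in X$ has exactly $\min\{|N_G(x)\cap R|,\,k+1\}$ neighbors.
  \end{enumerate}
\end{reduction}

The size of $U'$ is chosen so that
\begin{equation}\label{eq:clique}
  e(G'[U'])\ge k+1+\tfrac32\lceil\sqrt{2k}\rceil.
\end{equation}

\begin{proposition}\label{prop:cost}
  For every $Y\subseteq X$, the numbers $e(G-(U\cup Y))$ and $e(G'-(U'\cup Y))$ are either equal or both greater than $k+e(G[X\setminus Y])$.
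\end{proposition}
\begin{proof}
  The first number is $e(G[X\setminus Y])+e(G[R])+\sum_{x\in X\setminus Y}|N_G(x)\cap R|$.
  The second is obtained from it by capping each term of the last sum at $k+1$.
\end{proof}

\begin{proof}[Safeness of Rule~\ref{rule:replace}]
  As noted above, a good maximal clique of $G$ has the form $U\cup Y$ with $Y\subseteq X$.
  If there is one, then $e(G[R])\le k$, and $U'\cup Y$ is a good clique of $G'$ by Proposition~\ref{prop:cost}.
  Conversely, a good maximal clique of $G'$ meets $U'$ by~\eqref{eq:clique}.
  It therefore avoids $R'$, and by maximality it has the form $U'\cup Y$ with $Y\subseteq X$.
  Then $U\cup Y$ is a good clique of $G$, again by Proposition~\ref{prop:cost}.
\end{proof}

Figure~\ref{fig:algorithm} shows the whole algorithm.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.85\textwidth}\small
      \begin{enumerate}
      \item If some $N[v]$ is a clique with $e(G-N[v])\le k$, answer yes (Rule~\ref{rule:test}).
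      \item Sort the vertices by nonincreasing degree, and find the longest prefix $D$ such that $G[D]$ has at most $4k$ nonuniversal vertices.
      \item If $e(G-D)>k$, answer no. Otherwise keep these nonuniversal vertices, and replace all the others by $U'$ and $R'$ (Rule~\ref{rule:replace}).
      \end{enumerate}
    \end{minipage}}
  \caption{The kernel for split edge deletion and pseudo-split edge deletion.}
  \label{fig:algorithm}
\end{figure}

\begin{theorem}\label{thm:split}
  Split edge deletion and split completion have kernels with $5k+\lceil\sqrt{2k}\rceil+3$ vertices, and hence with $O(k^2)$ edges.
\end{theorem}
\begin{proof}
  Each step in Figure~\ref{fig:algorithm} is performed once, and both rules are safe.
  The parameter is unchanged, and $G'$ has $|X|+|U'|+|R'|\le 4k+(\lceil\sqrt{2k}\rceil+2)+(k+1)$ vertices.
\end{proof}

\section{Pseudo-split edge deletion and pseudo-split completion}

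A graph is \emph{pseudo-split} if its vertices can be divided into a clique $C$, an independent set $I$, and a set $S$ that is empty or induces a $C_5$, with all edges present between $S$ and $C$ and none between $S$ and $I$.
This class too is closed under complementation, so we again consider only deletion.
We solve instances with $k\le2$ by exhaustive search, and show that for $k\ge3$ the algorithm of Figure~\ref{fig:algorithm} works as it stands.

A \emph{good pair} $(C,S)$ of $G$ consists of a clique $C$ with $e(G-C)\le k+5$ and a set $S\subseteq V(G)\setminus C$ that induces a $C_5$ and has all edges to $C$.
The treatment of chords in the next proof is taken from~\cite{cao-ke}.

\begin{proposition}\label{prop:pair}
  The answer to the instance $(G,k)$ of pseudo-split edge deletion is yes if and only if $G$ has a good clique or a good pair.
\end{proposition}
\begin{proof}
  Given a good clique $C$, delete all edges of $G-C$; given a good pair $(C,S)$, delete all of them except the five in $S$.
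  Conversely, let $C,I,S$ be the parts of a pseudo-split graph obtained from $G$ by at most $k$ deletions.
  If $S=\emptyset$, then $C$ is a good clique.
  Otherwise $e(G-C)\le k+5$, and $(C,S)$ is a good pair unless the cycle on $S$ has a chord in $G$.
  In that case $G[S]$ has at least six edges and contains a triangle $T$, which meets all but at most one of them.
  Then $C\cup T$ is a good clique.
\end{proof}

In particular, Rule~\ref{rule:test} remains safe.
Suppose that it does not apply, and define $D$, $U$, $X$, and $R$ as in Section~\ref{sec:split}.

\begin{lemma}\label{lem:prefix-pseudo}
  Every good pair $(C,S)$ satisfies $C\cup S\subseteq D$.
\end{lemma}
\begin{proof}
  Let $P$ be the shortest prefix containing $C\cup S$.
  All vertices of $C\cup S$, and hence all vertices of $P$, have degree at least $|C|+2$.
  So~\eqref{eq:degree} gives $z(x)\le d_{G-C}(x)-2$ for every $x\in P\setminus C$.
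  As in Lemma~\ref{lem:prefix}, the number of nonuniversal vertices of $G[P]$ is at most
  \[
    \sum_{x\in P\setminus C}\bigl(1+z(x)\bigr)\le\sum_{x\in P\setminus C}\bigl(d_{G-C}(x)-1\bigr)\le2(k+5)-5\le4k,
  \]
  where we used $|P\setminus C|\ge5$ and $k\ge3$.
  Thus $P\subseteq D$.
\end{proof}

\begin{lemma}\label{lem:safe-pseudo}
  For $k\ge3$, Rule~\ref{rule:replace} is safe for pseudo-split edge deletion.
\end{lemma}
\begin{proof}
  Good cliques were handled in Section~\ref{sec:split}, so by Proposition~\ref{prop:pair} only good pairs remain.
  Let $(C,S)$ be a good pair of $G$.
  By Lemma~\ref{lem:prefix-pseudo} we have $C\cup S\subseteq U\cup X$, and hence $e(G[R])\le e(G-C)-5\le k$.
  Put $Y=C\cap X$.
  Each vertex of $S$ has a nonneighbor in $S$, so $S\subseteq X\setminus Y$ and
  \[
    e(G-(U\cup Y))\le e(G-C)\le k+5\le k+e(G[X\setminus Y]).
  \]
  The two numbers in Proposition~\ref{prop:cost} are therefore equal, and $(U'\cup Y,S)$ is a good pair of $G'$.

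  Conversely, let $(C,S)$ be a good pair of $G'$.
  For $k\ge3$, inequality~\eqref{eq:clique} gives $e(G'[U'])>k+5$.
  So $C$ contains a vertex $u\in U'$, and $C\cup S\subseteq N_{G'}[u]=U'\cup X$.
  With $Y=C\cap X$ we again have $S\subseteq X\setminus Y$ and $e(G'-(U'\cup Y))\le k+5\le k+e(G[X\setminus Y])$.
  By Proposition~\ref{prop:cost}, $(U\cup Y,S)$ is a good pair of $G$.
\end{proof}

The output is the same graph $G'$ as in Theorem~\ref{thm:split}, so the same bound holds.

\begin{theorem}
  Pseudo-split edge deletion and pseudo-split completion have kernels with $5k+\lceil\sqrt{2k}\rceil+3$ vertices, and hence with $O(k^2)$ edges.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{bbckp}
G.~Bathie, N.~Bousquet, Y.~Cao, Y.~Ke, and T.~Pierron.
(Sub)linear kernels for edge modification problems toward structured graph classes.
\emph{Algorithmica} 84, 2022.

\bibitem{bbp}
G.~Bathie, N.~Bousquet, and T.~Pierron.
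(Sub)linear kernels for edge modification problems towards structured graph classes.
In \emph{IPEC 2021}, LIPIcs 214, article 8. arXiv:2105.09566.

\bibitem{cao-chen}
Y.~Cao and J.~Chen.
Cluster editing: Kernelization based on edge cuts.
\emph{Algorithmica} 64:152--169, 2012.

\bibitem{cao-ke}
Y.~Cao and Y.~Ke.
Improved kernels for edge modification problems.
In \emph{IPEC 2021}, LIPIcs 214, article 13. arXiv:2104.14510.

\bibitem{ghosh}
E.~Ghosh, S.~Kolay, M.~Kumar, P.~Misra, F.~Panolan, A.~Rai, and M.~S. Ramanujan.
Faster parameterized algorithms for deletion to split graphs.
\emph{Algorithmica} 71:989--1006, 2015.

\bibitem{gk}
N.~Gr\"uttemeier and C.~Komusiewicz.
On the relation of strong triadic closure and cluster deletion.
\emph{Algorithmica} 82:853--880, 2020.

\bibitem{guo}
J.~Guo.
Problem kernels for NP-complete edge deletion problems: Split and related graphs.
In \emph{ISAAC 2007}, LNCS 4835, pages 915--926.

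\bibitem{hammer-simeone}
P.~L. Hammer and B.~Simeone.
The splittance of a graph.
\emph{Combinatorica} 1:275--284, 1981.

\bibitem{wolk}
E.~S. Wolk.
The comparability graph of a tree.
\emph{Proceedings of the American Mathematical Society} 13:789--795, 1962.

\end{thebibliography}

\end{document}
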